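\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\p{\partial}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\BE{\mathcal E}
\def\BR{\mathcal R}
\def\BD{\mathcal D}
\def\BC{\mathcal C}
\def\BN{\mathcal N}
\def\BT{\mathcal T}
\def\ev{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{The KP-I limit of the Nonlinear Schr\"odinger equation:\\ finite energy solutions and infinite times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the KdV/KP-I regime, with small parameter $\e$, of nonlinear Schr\"odinger equations with modulus one at infinity. In every dimension $n$, we justify the limit for finite energy solutions, which may contain vortices. The data only need to converge in the energy norm, and the result holds as long as the limit is Lipschitz in the direction of propagation. If $n\ge3$ and the limit scatters, the convergence is uniform for all positive times after an explicit correction of the linear phase. Without the correction it holds exactly on the times $o(\e^{-5})$, the usual KP-I scale being $\e^{-3}$. Finally, for $n\geq3$ and small localized profiles, the solutions are globally smooth, never vanish, and obey Sobolev bounds that are uniform in time and in $\e$, although their energy tends to infinity.
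\end{abstract}

\section{Introduction}

This paper deals with the nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}
i\p_\tau\Psi+\frac12\Delta_z\Psi=\Psi f(|\Psi|^2),\qquad \Psi:\R_+\times\R^n\to\C,
\end{equation}
near the constant state $|\Psi|=1$. The function $f$ is smooth and defocusing at $1$. After rescaling $\tau$ and $z$, this means
\begin{equation}\label{hyp}
f(1)=0,\qquad f'(1)=1 .
\end{equation}
The Gross--Pitaevskii equation corresponds to $f(R)=R-1$. The energy is
$$\BE(\Psi)=\frac12\int_{\R^n}|\nabla\Psi|^2+F(|\Psi|^2)\,dz,\qquad F(R)=2\int_1^Rf .$$
When $|\Psi|$ may be far from $1$, we need it to be coercive, and we then assume:
\begin{equation}\tag{H}
\begin{gathered}
F(R)>0\ \text{ for } R\geq0,\ R\ne1;\\
\text{for large $R$, $f$ is positive and nondecreasing, and } Rf(R)\le CF(R).
\end{gathered}
\end{equation}
There is no subcriticality condition. For solutions whose modulus stays close to $1$, (H) can always be arranged by changing $f$ away from $1$.

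\subsection{The KdV and KP-I regimes}

The long wave variables are
$$t=\e^3\tau,\qquad X=(x,x_\perp)=(\e z_1,\e^2z_\perp),\qquad \nabla^\e=(\p_x,\e\nabla_\perp),$$
and one looks for solutions
\begin{equation}\label{ansatz}
\Psi=(1+\e^2A^\e)\,e^{i\e\vp^\e}.
\end{equation}
Formally, $A^\e$ splits into two waves $A^\pm(t,x\mp\e^{-2}t,x_\perp)$, whose profiles solve
\begin{equation}\tag{KP$_\pm$}
\p_x\Big(\pm2\p_tA+kA\p_xA-\frac14\p_x^3A\Big)+\Delta_\perp A=0,\qquad k=6+2f''(1).
\end{equation}
This is the KP-I equation, or the KdV equation if $n=1$.

The limit was justified by Chiron and Rousset \cite{CR}. For $n=1$, they treat finite energy solutions on any bounded interval of $t$, for data that are bounded in $H^1$ and carry a single wave up to $O(\e)$. For general $n$, they take data bounded in $H^{s+1}$, $s>1+n/2$. They prove that \eqref{ansatz} persists, with uniform Sobolev bounds, on \emph{some} interval $0\le t\le T$, and they pass to the limit there.

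In dimension one, error estimates for the Gross--Pitaevskii equation were obtained in \cite{BGSS}; see also \cite{W,ST}, and \cite{GR} for Schr\"odinger maps. Error estimates that include higher dimensions are due to Chiron \cite{C} and to Benzoni-Gavage and Chiron \cite{BC}. To our knowledge, the results in the literature for $n\ge2$ all concern smooth solutions without vortices, on the time scale $\tau\sim\e^{-3}$. The energy of \eqref{ansatz} is of order $\e^{5-2n}$, which is large when $n\ge3$, so the small data theory of \cite{GNT,GHN} does not apply.

\subsection{The asymptotic regime for finite energy solutions}

Since $\Psi$ may vanish, we replace $(A^\e,\vp^\e)$ by
\begin{equation}\label{defV}
V^\e(t,X)=\frac1{2\e^2}\Big(\sgn(|\Psi|-1)\sqrt{F(|\Psi|^2)},\ -i\frac{\bar\Psi}{|\Psi|}\nabla_z\Psi\Big)(\tau,z)\in\R\times\C^n ,
\end{equation}
the second component being $0$ where $\Psi=0$. Then $\BE(\Psi)=2\e^{5-2n}\|V^\e\|_{L^2}^2$, so the $L^2$ norm of $V^\e$ is the energy norm. For \eqref{ansatz}, $V^\e$ is $(A^\e,\frac12\nabla^\e\vp^\e)$ to leading order. With $\ev_1=(1,0,\dots,0)\in\R^n$ and $\ev_\pm=(1,\pm\ev_1)$, the expected approximation is
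$$W^\e(t,X)=\sum_\pm A^\pm(t,x\mp\e^{-2}t,x_\perp)\,\ev_\pm .$$
Let $(\xi,\eta)$ be the Fourier variable of $X$ and $\omega=\xi^3/8+|\eta|^2/(2\xi)$. A \emph{Lipschitz solution} of (KP$_\pm$) on $[0,T]$ is a real function $A\in C([0,T],L^2)$, with $\p_xA\in L^1(0,T;L^\infty)$, which solves
$$\p_tA\pm i\omega(D)A\pm\tfrac k2A\p_xA=0$$
in the sense of Duhamel's formula. Note that $A\p_xA\in L^1(0,T;L^2)$ and that $\|A\|_{L^2}$ is conserved.

Finite energy solutions of (NLS) are defined in Section \ref{prel}. They exist globally for all data of finite energy, and they include the usual Gross--Pitaevskii solutions of \cite{Ge,KOPV} for $n\le4$.

\begin{theo}\label{T1}
Let $n\ge1$ and assume \eqref{hyp} and {\rm(H)}. Let $A^\pm$ be Lipschitz solutions of {\rm(KP$_\pm$)} on $[0,T]$, and let $(\Psi^\e)$ be any family of finite energy solutions of {\rm(NLS)}. Then, with $K=K(f,n)$,
$$\limsup_{\e\to0}\sup_{[0,T]}\|V^\e-W^\e\|_{L^2}\le\exp\Big(K\sum_\pm\int_0^T\|\p_xA^\pm\|_{L^\infty}dt\Big)\limsup_{\e\to0}\|V^\e(0)-W^\e(0)\|_{L^2}.$$
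In particular $V^\e-W^\e\to0$ in $L^\infty(0,T;L^2)$ as soon as
\begin{equation}\label{conv}
V^\e(0)\to A^+(0)\ev_++A^-(0)\ev_-\quad\text{in }L^2 .
\end{equation}
\end{theo}

Condition \eqref{conv} is just the conclusion at $t=0$. It involves no rate, no additional derivative, no preparation and no zero mass condition. It is unaffected by perturbations of energy $o(\e^{5-2n})$, such as $o(1/\e)$ vortex rings of unit size in dimension three.

In every dimension, $T$ may be any time smaller than the lifespan of the $H^s$ solutions of (KP$_\pm$), $s>1+n/2$. It is arbitrary for $H^1$ profiles if $n=1$ \cite{KPV}. It is also arbitrary if $n=2$ and $\langle D_x\rangle^3A^\pm(0)$, $\langle D_x\rangle^2\p_x^{-1}\p_{x_\perp}A^\pm(0)\in L^2$: this space is preserved globally \cite{IKT,GM}, and it controls $\|\p_xA\|_{L^\infty}$ by the Cauchy--Schwarz inequality.

To go beyond the KP-I time scale, we use the exact dispersion relation of sound waves,
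$$\lambda_\e=\sgn(\xi)\sqrt{(\xi^2+\e^2|\eta|^2)\big(1+\tfrac{\e^2}4(\xi^2+\e^2|\eta|^2)\big)},\qquad\omega_\e=\e^{-2}(\lambda_\e-\xi).$$
Let $\tilde W^\e$ be defined like $W^\e$, with $A^\pm(t)$ replaced by $e^{\mp it(\omega_\e-\omega)(D)}A^\pm(t)$. We say that $A^\pm$ \emph{scatters} if $e^{\pm it\omega(D)}A^\pm(t)$ converges in $L^2$ as $t\to+\infty$.

\begin{theo}\label{T2}
Let $n\ge3$ and assume \eqref{hyp} and {\rm(H)}. Let $A^\pm$ be Lipschitz solutions of {\rm(KP$_\pm$)} on every interval $[0,T]$, and assume that they scatter. Then any family of finite energy solutions satisfying \eqref{conv} verifies
$$\sup_{t\ge0}\|V^\e(t)-\tilde W^\e(t)\|_{L^2}\to0\qquad\text{as }\e\to0 .$$
Moreover, if $(A^+,A^-)\ne(0,0)$, then
$$\sup_{0\le t\le T_\e}\|V^\e(t)-W^\e(t)\|_{L^2}\to0\quad\Longleftrightarrow\quad\e^2T_\e\to0 .$$
\end{theo}

In the original time, the KP-I approximation therefore holds exactly for $\tau=o(\e^{-5})$. No smallness is required in Theorem \ref{T2}.

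\subsection{Global bounds for smooth initial data}

Our last result shows that the time $T$ of \cite{CR} is infinite for small localized profiles when $n\geq3$. It also shows that the assumptions of Theorem \ref{T2} hold for these profiles. Let $Z$ denote any of the vector fields
$$\e^{-1}\p_{z_1},\qquad\e^{-2}\p_{z_l}\ (l\ge2),\qquad\e\Omega_{il}=\e(z_i\p_{z_l}-z_l\p_{z_i}),$$
and let $Z^\alpha$ denote a product of $|\alpha|$ of them. We fix $m=2n+20$ and set
$$\BN_\e(w)^2=\e^{2n-5}\sum_{|\alpha|\le m}\int_{\R^n}|Z^\alpha\re w|^2+|\nabla Z^\alpha w|^2\,dz .$$

\begin{theo}\label{T3}
Let $n\ge3$ and assume only \eqref{hyp}. There exist $\delta_0,C>0$, depending on $f$ and $n$, with the following properties. Let $0<\e\le1/2$ and $\Psi^\e(0)=e^{w_0^\e}$, where $w^\e_0$ is a Schwartz function with $\BN_\e(w_0^\e)\le\delta_0$.
\begin{itemize}
\item[(i)] The solution $\Psi^\e$ is global and smooth, it never vanishes, and $\Psi^\e=e^{w^\e}$ with
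$$\sup_{\tau\ge0}\BN_\e(w^\e(\tau))\le C\BN_\e(w_0^\e).$$
In particular $\big||\Psi^\e|-1\big|\le C\delta_0\e^2$ and $\|V^\e(t)\|_{H^m}\le C\delta_0$ for all times.
\item[(ii)] If moreover $V^\e(0)\to A_0^+\ev_++A_0^-\ev_-$ in $L^2$, then the solutions $A^\pm$ of {\rm(KP$_\pm$)} with data $A_0^\pm$ are global and scatter. The conclusions of Theorem \ref{T2} hold with $L^2$ replaced by $H^s$, for every $0\le s<m$.
\end{itemize}
\end{theo}

In the variable $X$, the fields $Z$ are, up to sign, $\p_x$, $\p_{X_l}$, $\e^2x\p_{X_l}-X_l\p_x$ and $\e(X_i\p_{X_l}-X_l\p_{X_i})$, with $i,l\geq 2$. Hence Theorem \ref{T3} applies to $\Psi^\e(0)=(1+\e^2A_0)e^{i\e\vp_0}$ whenever $(A_0,\vp_0)$ is small in a fixed Schwartz seminorm, \emph{independently of $\e$}. In this case $A_0^\pm=\frac12(A_0\pm\frac12\p_x\vp_0)$.

Our results do not cover profiles that are merely in $L^2$, infinite times for $n\le2$, or the absence of vortices for all times when the profile is large.

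\medskip
Theorem \ref{T1} relies on the modulated energy used by Lin and Zhang \cite{LZ} for the semiclassical limit; see also \cite{GLT}. Its growth rate is the gradient of the reference velocity, which is $O(\e^3)$ in our regime. Theorem \ref{T2} combines convergence on bounded intervals with scattering, a scheme that appears for other limits in \cite{N,Sm}.

For Theorem \ref{T3} we use the weighted energy of $\nabla\log\Psi$, as in \cite{BDD,BDS}. We combine it with the method of rotations and local energy decay of Keel, Smith and Sogge \cite{KSS}, using the multiplier of \cite{St,MS}. The fields $\e\Omega_{1l}$ play the role of the Galilean fields of KP-I, used in \cite{HIT}. For $n=3$ this method loses a logarithm, which we remove by exploiting the Airy dispersion in the radial variable.

Section \ref{sec2} contains the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{sec3}.

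\section{Proof of Theorem \ref{T1}}\label{sec2}

We first define the solutions. We then prove a stability estimate around any smooth approximate solution, and finally construct one from $A^\pm$.

\subsection{Preliminaries}\label{prel}

Set $\rho=|\Psi|^2$, $J=\im(\bar\Psi\nabla\Psi)$, $\Sigma=\re(\nabla\Psi\otimes\nabla\bar\Psi)$ and $P(R)=Rf(R)-F(R)/2$. By (H), $F(R)\ge c(1+R)$ outside any neighborhood of $1$. With Taylor's formula near $1$, this gives
\begin{equation}\label{elem}
(\sqrt R-1)^2+|P(R)-(R-1)|+\big|R-1-\sgn(R-1)\sqrt{F(R)}\big|\le CF(R),\qquad R\ge0 .
\end{equation}

\begin{defi}
A finite energy solution is a distributional solution $\Psi\in C(\R_+,L^2_{loc})$ of {\rm(NLS)} such that $\BE(\Psi(0))<\infty$, $d(\tau)=\BE(\Psi(0))-\BE(\Psi(\tau))\ge0$ for all $\tau$, and
\begin{equation}\label{laws}
\p_\tau\rho+\dv J=0,\qquad\p_\tau J+\dv(\Sigma+\mathsf M)+\nabla P(\rho)=\tfrac14\nabla\Delta\rho .
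\end{equation}
Here $\mathsf M(\tau)$ is a matrix valued measure of total mass at most $K_0d(\tau)$, and $K_0=K_0(f,n)$ is a fixed, large enough constant.
\end{defi}

\begin{lem}
{\rm(i)} If a solution with bounded energy satisfies $\Psi f(|\Psi|^2)\in L^2_{loc}(\R_+\times\R^n)$, then \eqref{laws} holds with $\mathsf M=0$.

{\rm(ii)} Every $\Psi_0$ of finite energy is the initial value of a finite energy solution.
\end{lem}

\begin{proof}
(i) Let $\Psi_\delta$ and $g_\delta$ be mollifications in $z$ of $\Psi$ and $\Psi f(\rho)$. Then $\Psi_\delta$ satisfies \eqref{laws} without $P$ and $\mathsf M$, with the source terms
$$2\im(\bar\Psi_\delta g_\delta)\quad\text{and}\quad2\re(\bar g_\delta\nabla\Psi_\delta)-\nabla\re(\bar\Psi_\delta g_\delta).$$
As $\Psi_\delta$, $\nabla\Psi_\delta$ and $g_\delta$ converge in $L^2_{loc}$, these tend to $0$ and $-\nabla P(\rho)$ respectively.

(ii) For large $l$, let $f_l(R)=f(\min(R,l))$, with associated functions $F_l$ and $P_l$. By (H), $F_l$ increases to $F$, and the first two bounds in \eqref{elem} hold for $f_l$ uniformly in $l$. The map $g_l(\Psi)=\Psi f_l(|\Psi|^2)$ is globally Lipschitz. If $\phi_\delta$ is an even mollifier, the equation
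$$i\p_\tau\Psi=-\tfrac12\phi_\delta*\Delta(\phi_\delta*\Psi)+g_l(\Psi)$$
is a globally Lipschitz ordinary differential equation in $\Psi_0+L^2$. It conserves $\int|\nabla\phi_\delta*\Psi|^2+F_l(|\Psi|^2)$. Comparing $\Psi$ with its translates gives $\|\nabla\Psi\|_{L^2}\le e^{C_l\tau}\|\nabla\Psi_0\|_{L^2}$. By Ascoli's theorem, we obtain as $\delta\to0$ a solution $\Psi_l$ for $f_l$, with energy at most $\BE(\Psi_0)$. Part (i) applies to it.

Since $|\Psi_l|\,|g_l(\Psi_l)|\le C(1+F_l(\rho_l))$, the functions $g_l(\Psi_l)$ are locally equi-integrable. A subsequence of $\Psi_l$ thus converges, locally uniformly in time in $L^2_{loc}$ and almost everywhere, to a solution $\Psi$ with $d\ge0$. Also $\rho_l\to\rho$ and $J_l\to J$ as distributions. Let $\mathsf M_1$, $\mu$, $\pi$ be the weak limits of $\Sigma_l-\Sigma$, $F_l(\rho_l)-F(\rho)$ and $P_l(\rho_l)-P(\rho)$. The matrix measure $\mathsf M_1$ is nonnegative. Fatou's lemma, applied to $CF_l(\rho_l)\pm(P_l(\rho_l)-\rho_l+1)\ge0$, gives $|\pi|\le C\mu$. Finally, $(\operatorname{tr}\mathsf M_1+\mu)(I\times\R^n)\le2\int_Id$ for every interval $I$. So $\mathsf M=\mathsf M_1+\pi\,\mathrm{Id}$ is suitable.
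\end{proof}

\subsection{The modulated energy}

Let $\gamma=1+f''(1)$, so that $k/2=2+\gamma$. Write $\dv^\e=\nabla^\e\cdot$ and $\Delta^\e=\dv^\e\nabla^\e$. For $(q,U)(t,X)\in\R\times\R^n$, we define the residual $\BR=(\BR_1,\BR_2)$ by
\begin{align*}
\BR_1&=\p_tq+\e^{-2}\big(1-\tfrac{\e^2}4\Delta^\e\big)\dv^\e U+2U\cdot\nabla^\e q+2\gamma q\dv^\e U,\\
\BR_2&=\p_tU+\e^{-2}\nabla^\e q+2U\cdot\nabla^\e U .
\end{align*}

\begin{lem}\label{stab}
Let $\Psi$ be a finite energy solution, $I=[t_0,t_1]\subset\R_+$, and $(q,U)\in C^1(I,H^s)$ for all $s$. Assume that
$$\|V^\e(0)\|_{L^2}+\sup_I\|(q,U)\|_{H^{n+2}}+\int_I\|(q,U)\|_{W^{1,\infty}}+\|\BR\|_{L^2\cap L^\infty}\,dt\le M,$$
and set
$$\mathfrak h(t)^2=\|V^\e(t)-(q,U)(t)\|_{L^2}^2+\|V^\e(0)\|_{L^2}^2-\|V^\e(t)\|_{L^2}^2 .$$
Then, for $\e\le\e_0(M)$,
$$\sup_I\mathfrak h\le\exp\Big(K\int_I\|\nabla^\e U\|_{L^\infty}dt\Big)\Big(\mathfrak h(t_0)+K\int_I\|\BR\|_{L^2}dt+C_M\e\Big).$$
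The constants $K=K(f,n)$, $C_M$ and $\e_0(M)$ do not depend on $I$.
\end{lem}

\begin{proof}
We work in the variables $(\tau,z)$, with $\mathsf q=2\e^2q$ and $\mathsf U=2\e^2U$. Let $\varrho$ be the solution close to $1$ of $f(\varrho)=\mathsf q$. For $\Phi=F$ or $P$, write $\Phi(\rho|\varrho)=\Phi(\rho)-\Phi(\varrho)-\Phi'(\varrho)(\rho-\varrho)$. For small $\e$,
\begin{equation}\label{rel}
(\sqrt\rho-\sqrt\varrho)^2+|P(\rho|\varrho)|\le CF(\rho|\varrho).
\end{equation}
This follows from Taylor's formula if $\rho$ is near $1$. Otherwise $F(\rho|\varrho)\ge F(\rho)/2\geq c(1+\rho)$, and we use \eqref{elem}. With $\mathsf D=\nabla-i\mathsf U$, define
$$H=d+\frac12\int|\mathsf D\Psi|^2+F(\rho|\varrho)+\frac14|\nabla\mathsf U|^2\,dz,\qquad\tilde H=\frac H{2\e^{5-2n}} .$$

\noindent{\bf Step 1: $|\tilde H-\mathfrak h^2|\le C_M\e^2$.} Write $2\e^2V^\e=(a,b)$. Then $|\mathsf D\Psi|=|b-\sqrt\rho\,\mathsf U|$ almost everywhere, and $|\sqrt\rho-1|\le C|a|$. By \eqref{elem},
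$$F(\rho|\varrho)=(a-\mathsf q)^2+O(|\mathsf q|a^2+|\mathsf q|^3).$$
The claim follows, since $|\mathsf q|+|\mathsf U|\le C_M\e^2$ and $\nabla_z=\e\nabla^\e$. In particular $\tilde H\le C_M$.

\medskip\noindent{\bf Step 2: the derivative of $H$.} Expanding, we have
$$H=\BE(\Psi(0))-\int\mathsf U\cdot J+\int\big(\tfrac12|\mathsf U|^2-\mathsf q\big)(\rho-1)+\int\tfrac12|\mathsf U|^2+\mathsf q(\varrho-1)-\tfrac12F(\varrho)+\tfrac18|\nabla\mathsf U|^2 .$$
The functions $\rho-1$, $J$, $\Sigma$ and $P(\rho)$ are bounded in $L^1+L^2$, and $\rho$, $J$ are weakly continuous in time. We may therefore test \eqref{laws} with $\frac12|\mathsf U|^2-\mathsf q$ and $\mathsf U$. It follows that $H$ is absolutely continuous and
\begin{align*}
H'={}&\int(\rho\mathsf U-J)\cdot\p_\tau\mathsf U-(\rho-\varrho)\p_\tau\mathsf q+J\cdot\nabla\big(\tfrac12|\mathsf U|^2-\mathsf q\big)-\int\nabla\mathsf U:(\Sigma+\mathsf M)\\
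&-\int P(\rho)\dv\mathsf U+\frac14\int(\rho-1)\Delta\dv\mathsf U-\frac14\int\p_\tau\mathsf U\cdot\Delta\mathsf U .
\end{align*}
Introduce $\Sigma_{\mathsf U}=\re(\mathsf D\Psi\otimes\overline{\mathsf D\Psi})=\Sigma-\mathsf U\otimes J-J\otimes\mathsf U+\rho\,\mathsf U\otimes\mathsf U$ and
$$\mathsf R_1=\p_\tau\mathsf q+\mathsf U\cdot\nabla\mathsf q+\varrho f'(\varrho)\dv\mathsf U-\tfrac14\Delta\dv\mathsf U,\qquad\mathsf R_2=\p_\tau\mathsf U+\mathsf U\cdot\nabla\mathsf U+\nabla\mathsf q .$$
Since $P'(\varrho)=\varrho f'(\varrho)$ and $\varrho\nabla\mathsf q=\nabla P(\varrho)$, the identity becomes
\begin{align*}
H'={}&-\int\nabla\mathsf U:(\Sigma_{\mathsf U}+\mathsf M)-\int P(\rho|\varrho)\dv\mathsf U-\int(\rho-\varrho)\mathsf R_1-\int(J-\rho\mathsf U)\cdot\mathsf R_2\\
&-\frac14\int\big(\mathsf R_2-\mathsf U\cdot\nabla\mathsf U+\nabla(\varrho-\mathsf q)\big)\cdot\Delta\mathsf U .
\end{align*}
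By \eqref{rel}, $|\rho-\varrho|\le C\sqrt{F(\rho|\varrho)}+CF(\rho|\varrho)$ and $|J-\rho\mathsf U|\le C(1+\sqrt{F(\rho|\varrho)})|\mathsf D\Psi|$. The first line is thus at most
$$C(\|\nabla\mathsf U\|_{L^\infty}+\|\mathsf R\|_{L^\infty})H+C\|\mathsf R\|_{L^2}\sqrt H .$$

\noindent{\bf Step 3: rescaling.} We have $\varrho f'(\varrho)=1+\gamma\mathsf q+O(\mathsf q^2)$ and $|\nabla(\varrho-\mathsf q)|\le C|\mathsf q||\nabla\mathsf q|$. In particular $\mathsf R=2\e^5\big(\BR+O(\e^2q^2|\nabla^\e U|)\big)$. Using $\tilde H\le C_M$, we get
$$\frac{d\tilde H}{dt}\le2K\|\nabla^\e U\|_{L^\infty}\tilde H+2K\|\BR\|_{L^2}\sqrt{\tilde H}+C_M\e^2\big(\|(q,U)\|_{W^{1,\infty}}+\|\BR\|_{L^2\cap L^\infty}\big).$$
Gronwall's lemma and Step 1 conclude the proof.
\end{proof}

\subsection{The linear wave operator}

Introduce the real even symbols
$$\mu_\e=\sqrt{1+\tfrac{\e^2}4(\xi^2+\e^2|\eta|^2)},\qquad\nu_\e=\sgn(\xi)\frac{(\xi,\e\eta)}{|(\xi,\e\eta)|},$$
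and the operators
$$\BT_\e(v^+,v^-)=\big(\mu_\e(D)(v^++v^-),\ \nu_\e(D)(v^+-v^-)\big),\qquad L^\pm=\p_t\pm i\e^{-2}\lambda_\e(D).$$
We have $\mu_\e\,(\xi,\e\eta)=\lambda_\e\nu_\e$. Hence the residual of $(q,U)=\BT_\e(v^+,v^-)$ is
\begin{equation}\label{diag}
\BR=\BT_\e(L^+v^+,L^-v^-)+\mathcal Q,\qquad\mathcal Q=\big(2U\cdot\nabla^\e q+2\gamma q\dv^\e U,\ 2U\cdot\nabla^\e U\big).
\end{equation}
On bounded sets of frequencies,
\begin{equation}\label{symb}
|\mu_\e-1|+|\lambda_\e-\xi|+|\xi|\,|\nu_\e-\ev_1|\le C\e .
\end{equation}
On compact subsets of $\{\xi\ne0\}$, the symbols $\mu_\e$ and $\nu_\e$ are bounded in $C^\infty$ and, in $C^\infty$,
\begin{equation}\label{exp}
\omega_\e=\omega+\e^2\omega_2+O(\e^4),\qquad\omega_2=\frac{\xi|\eta|^2}4-\frac{\omega^2}{2\xi}.
\end{equation}

\subsection{End of the proof of Theorem \ref{T1}}

We may assume that $V^\e(0)$ is bounded in $L^2$.

\medskip\noindent{\bf Step 1: smoothing the profiles.} Let $\chi_0\in C_c^\infty(\R^n)$ and $\chi_1\in C_c^\infty(\R)$ be even and equal to $1$ near $0$. Set $\mathcal P_\delta=\chi_0(\delta D)(1-\chi_1(D_x/\delta))$ and $B^\pm=\mathcal P_\delta A^\pm$. Then $B^\pm\in C^1([0,T],H^s)$ for all $s$, and its spectrum lies in a compact subset of $\{\xi\ne0\}$. Moreover $\|\p_xB^\pm\|_{L^\infty}\le C\|\p_xA^\pm\|_{L^\infty}$, with $C$ independent of $\delta$, and
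$$\p_tB^\pm\pm i\omega(D)B^\pm\pm\tfrac k2B^\pm\p_xB^\pm=G^\pm,\qquad G^\pm=\pm\tfrac k4\p_x\big((B^\pm)^2-\mathcal P_\delta(A^\pm)^2\big).$$
We claim that, as $\delta\to0$,
\begin{equation}\label{moll}
B^\pm\to A^\pm\ \text{ in }C([0,T],L^2),\qquad G^\pm\to0\ \text{ in }L^1(0,T;L^2).
\end{equation}
The first limit is clear. For the second, we drop the signs and fix $t$ with $\p_xA(t)\in L^\infty$. Then $\chi_0(\delta D)\p_xA\to\p_xA$ almost everywhere, and $\|\chi_1(D_x/\delta)\p_xA\|_{L^2}\le C\delta\|A\|_{L^2}$. So $\p_xB$ is bounded and tends to $\p_xA$ locally in measure, and
$$B\p_xB-A\p_xA=(B-A)\p_xB+A(\p_xB-\p_xA)\to0\quad\text{in }L^2 .$$
Hence $G(t)\to0$ in $L^2$. Since $\|G\|_{L^2}\le C\|A\|_{L^2}\|\p_xA\|_{L^\infty}$, dominated convergence gives \eqref{moll}.

\medskip\noindent{\bf Step 2: the approximate solution.} Fix $\delta$. Let $v^\pm$ and $g^\pm$ be the functions $B^\pm$ and $G^\pm$ evaluated at $(t,x\mp\e^{-2}t,x_\perp)$, and set
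$$\tilde v^\pm=v^\pm+\tfrac\gamma4\e^2(v^\mp)^2,\qquad(q,U)=\BT_\e(\tilde v^+,\tilde v^-).$$
Below, $O(\e)$ denotes a function with spectrum in a ball independent of $\e$, and with $L^2$ norm at most $C_\delta\e$ on $[0,T]$. By \eqref{symb},
\begin{equation}\label{close}
(q,U)=v^+\ev_++v^-\ev_-+O(\e).
\end{equation}
By \eqref{exp} and \eqref{symb},
$$L^\pm v^\pm=\mp(2+\gamma)v^\pm\p_xv^\pm+g^\pm+O(\e),\qquad\e^2L^\pm(v^\mp)^2=\pm4v^\mp\p_xv^\mp+O(\e).$$
With $n^\pm=\pm(2+\gamma)v^\pm\p_xv^\pm\mp\gamma v^\mp\p_xv^\mp$, this reads $L^\pm\tilde v^\pm=g^\pm-n^\pm+O(\e)$. Both $g^\pm$ and $n^\pm$ are $x$-derivatives, so \eqref{symb} yields
$$\BT_\e(L^+\tilde v^+,L^-\tilde v^-)=\sum_\pm(g^\pm-n^\pm)\ev_\pm+O(\e).$$
On the other hand, inserting \eqref{close} in $\mathcal Q$ gives $\mathcal Q=\sum_\pm n^\pm\ev_\pm+\mathcal I+O(\e)$, where $\mathcal I$ is a linear combination of $v^+\p_xv^-$ and $v^-\p_xv^+$. Therefore
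$$\BR=g^+\ev_++g^-\ev_-+\mathcal I+O(\e).$$
For each $t>0$ the two waves separate as $\e\to0$, so $\mathcal I(t)\to0$ in $L^2$. By dominated convergence, $\mathcal I\to0$ in $L^1(0,T;L^2)$.

\medskip\noindent{\bf Step 3: conclusion.} Lemma \ref{stab} applies on $[0,T]$, with $M$ depending on $\delta$ but not on $\e$. By \eqref{close},
$$\|\nabla^\e U\|_{L^\infty}\le C\sum_\pm\|\p_xA^\pm\|_{L^\infty}+C_\delta\e .$$
We let $\e\to0$, and then $\delta\to0$ using \eqref{moll}. This proves Theorem \ref{T1}.\qed

\section{Infinite times in dimension $n\ge3$}\label{sec3}

\subsection{Proof of Theorem \ref{T2}}

Let $Y^\pm(t)=e^{\pm it\omega(D)}A^\pm(t)$, and let $Y_\infty^\pm$ be its limit. Since $\ev_+\cdot\ev_-=0$,
$$\|\tilde W^\e(t)-W^\e(t)\|_{L^2}^2=2\sum_\pm\big\|(e^{\mp it(\omega_\e-\omega)(D)}-1)Y^\pm(t)\big\|_{L^2}^2 .$$
The sets $Y^\pm(\R_+)$ are precompact in $L^2$. By \eqref{exp}, this quantity tends to $0$ uniformly on $[0,T_\e]$ if $\e^2T_\e\to0$. At $t=s\e^{-2}$, with $s>0$ fixed, it tends to
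$$2\sum_\pm\|(e^{\mp is\omega_2(D)}-1)Y^\pm_\infty\|_{L^2}^2 .$$
This is positive if $(A^+,A^-)\ne(0,0)$, because $\|Y_\infty^\pm\|_{L^2}=\|A^\pm(0)\|_{L^2}$ and the level sets of $\omega_2$ are negligible. So the second assertion follows from the first. Together with Theorem \ref{T1}, this also shows that $V^\e-\tilde W^\e\to0$ on every bounded interval.

Let $\delta\in(0,1)$. Choose real functions $B^\pm$, independent of time, with $\hat B^\pm\in C_c^\infty(\{\xi\ne0\})$ and $\|B^\pm-Y_\infty^\pm\|_{L^2}\le\delta$. Set
$$v^\pm=e^{\mp it\e^{-2}\lambda_\e(D)}B^\pm,\qquad(q,U)=\BT_\e(v^+,v^-).$$
The Hessian determinant of $\omega$ is $\frac34\xi^{2-n}\ne0$, and $\omega_\e\to\omega$ smoothly near the support of $\hat B^\pm$. The stationary phase estimate therefore gives $\|(q,U)\|_{W^{1,\infty}}\le C_Bt^{-n/2}$, uniformly for small $\e$. As $L^\pm v^\pm=0$, \eqref{diag} gives $\|\BR\|_{L^2\cap L^\infty}\le C_Bt^{-n/2}$.

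Since $n\ge3$, we can now choose $T$, independent of $\e$, such that
$$\int_T^\infty\|(q,U)\|_{W^{1,\infty}}+\|\BR\|_{L^2\cap L^\infty}\,dt\le\delta,\qquad\sup_{t\ge T}\|Y^\pm(t)-Y_\infty^\pm\|_{L^2}\le\delta .$$
By \eqref{symb}, $\|(q,U)-\tilde W^\e\|_{L^2}\le C\delta+C_B\e$ for all $t\ge T$. By Theorem \ref{T1} and the conservation of $\|A^\pm\|_{L^2}$, we have $\|V^\e(0)\|_{L^2}-\|V^\e(T)\|_{L^2}\to0$. Hence $\limsup_{\e\to0}\mathfrak h(T)\le C\delta$. Lemma \ref{stab} applies on $[T,t_1]$ with $M$ independent of $t_1$, and we obtain
$$\limsup_{\e\to0}\sup_{t\ge T}\|V^\e(t)-\tilde W^\e(t)\|_{L^2}\le C\delta,$$
where $C$ depends only on $f$ and $n$. As $\delta$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{T3}: uniform estimates}

We work in the variables $(\tau,z)$, with $r=|z|$ and $\hat z=z/r$, and we drop the index $\e$. Constants depend only on $f$ and $n$. We will use three facts repeatedly:
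\begin{itemize}
\item each $Z$ commutes with $\Delta$, and $Z(\nabla v\cdot\nabla v')=\nabla Zv\cdot\nabla v'+\nabla v\cdot\nabla Zv'$;
\item each $\p_l$ equals $\e Z$ or $\e^2Z$ for some $Z$;
\item each commutator $[Z,\p_l]$ is $0$ or $\pm\e\p_{l'}$.
\end{itemize}

Let $\mathcal H^l=\{v:Z^\alpha v\in L^2\text{ for }|\alpha|\le l\}$, for $l\ge m-1$. The group $e^{i\tau\Delta/2}$ is isometric on $\mathcal H^l$. By the Leibniz rule and Sobolev's inequality, $v\mapsto(1+v)f(|1+v|^2)$ is locally Lipschitz on $\mathcal H^l$. On bounded sets of $\mathcal H^l$, its $\mathcal H^{l+1}$ norm grows at most linearly in that of $v$. Picard iteration thus gives a solution with $\Psi-1$ in every $\mathcal H^l$, which can be continued as long as its $\mathcal H^{m-1}$ norm is bounded.

As long as $\Psi$ does not vanish, we write $\Psi=e^w$, where $w=\sigma+i\theta=w_0+\int_0^\tau\p_\tau\Psi/\Psi$ belongs to every $\mathcal H^l$. With $h(\sigma)=f(e^{2\sigma})$, so that $h'(0)=2$,
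\begin{equation}\label{eqw}
i\p_\tau w+\tfrac12\Delta w-2\sigma=Q,\qquad Q=-\tfrac12\nabla w\cdot\nabla w+h(\sigma)-2\sigma .
\end{equation}
Set $w_\alpha=Z^\alpha w=\sigma_\alpha+i\theta_\alpha$ and $R_j=2^j\e^{-3}$. Let $\BC_0=\{r<R_0\}$ and $\BC_j=\{R_{j-1}\le r<R_j\}$ for $j\ge1$. Define
$$\BD=\sum_{|\alpha|\le m}\Big(|\sigma_\alpha|+|\nabla w_\alpha|+\frac{|\theta_\alpha|}{R_0+r}\Big),\qquad\BD_-=\sum_{|\alpha|\le m/2+1}\big(|\sigma_\alpha|+|\nabla w_\alpha|\big),$$
$$N_T^2=\e^{2n-5}\Big(\sup_{[0,T]}\|\BD\|_{L^2}^2+\sup_{j\ge0}R_j^{-1}\|\BD\|_{L^2([0,T]\times\BC_j)}^2\Big).$$
By Hardy's inequality, $\e^{n-5/2}\|\BD\|_{L^2}$ is comparable to $\BN_\e(w)$. In the next three lemmas we assume that $N=N_T\le\delta_1$, where $\delta_1$ is a small constant.

\begin{lem}\label{point}
Let $v$ be a component of $(\sigma_\beta,\nabla w_\beta)$, with $|\beta|\le m/2+2$. Then, on $[0,T]$,
\begin{align}
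&\|v(\cdot\,\hat z)\|_{L^2(R_j/2,\,2R_j)}\le C\e^{3/2}\,2^{-j(n-1)/2}N\qquad(j\ge1,\ \hat z\in S^{n-1}),\label{ray}\\
&|v|\le C\e^2\,2^{-j(n-1)/2}N\quad\text{on }\BC_j\qquad(j\ge0).\label{pt}
\end{align}
\end{lem}

\begin{proof}
Sobolev's inequality on geodesic balls of radius $\e$ gives
\begin{equation}\label{sph}
\|v\|_{L^\infty(S^{n-1})}\le C\e^{-(n-1)/2}\sum_{|\alpha|\le n}\|(\e\Omega)^\alpha v\|_{L^2(S^{n-1})}.
\end{equation}
Integrating in $r$, the left side of \eqref{ray} is at most $C(\e R_j)^{-(n-1)/2}\e^{5/2-n}N$, which is the stated bound. The same bound holds for $\e^{-1}\p_rv$. Sobolev's inequality on radial intervals of length $1/\e$ then gives \eqref{pt} for $j\ge1$. For $j=0$, we use Sobolev's inequality in the variable $X$, with $dX=\e^{2n-1}dz$.
\end{proof}

In particular, for small $\delta_1$ we have $\BD_-\le1$, $1/2\le\rho\le2$ and $1\le h'(\sigma)\le3$.

\begin{lem}\label{energy}
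We have $\displaystyle N^2\le C\BN_\e(w_0)^2+C\e^{2n-4}\int_0^T\!\!\int\BD_-\BD^2\,dz\,d\tau$.
\end{lem}

\begin{proof}
Let $u=\nabla\theta$, $D_\tau=\p_\tau+u\cdot\nabla$, and $\mathcal Lv=-\frac1{2\rho}\dv(\rho\nabla v)+h'(\sigma)\re v$. Applying $Z^\alpha$ to \eqref{eqw}, with $|\alpha|\le m$, gives
\begin{equation}\label{lin}
iD_\tau w_\alpha=\mathcal Lw_\alpha+G_\alpha .
\end{equation}
Here $G_0=\frac12\nabla w\cdot\nabla w+h(\sigma)-h'(\sigma)\sigma$. For $|\alpha|\ge1$, $G_\alpha$ is a linear combination of terms $\nabla w_\beta\cdot\nabla w_{\beta'}$ and $h^{(l)}(\sigma)\sigma_{\beta_1}\cdots\sigma_{\beta_l}$, $l\ge2$. In each of them the orders are at most $|\alpha|-1$ and add up to $|\alpha|$.

Each derivative $\p_l$ costs one order and gains a factor $\e$. The imaginary part of $G_\alpha$ contains only products $\nabla\sigma_\beta\cdot\nabla\theta_{\beta'}$. Consequently,
\begin{equation}\label{G}
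\e|G_\alpha|+|\nabla G_\alpha|+|\im G_\alpha|\le C\e\BD_-\BD,\qquad|\nabla\sigma|+|\nabla u|\le C\e\BD_- .
\end{equation}

\noindent{\bf Step 1: the energy.} Consider the symmetric form
$$\mathfrak b(v,v')=\int\rho\big(\re(\nabla\bar v\cdot\nabla v')+2h'(\sigma)\re v\re v'\big)=2\int\rho\re(\overline{\mathcal Lv}\,v').$$
We have $\mathfrak b(v,i\mathcal Lv)=0$, $\p_\tau\rho+\dv(\rho u)=0$ and $D_\tau\sigma=-\frac12\dv u$. So \eqref{lin} gives
$$\frac12\frac d{d\tau}\mathfrak b(w_\alpha,w_\alpha)=\mathfrak b(w_\alpha,-iG_\alpha)-\int\rho\,\nabla u:\re(\nabla w_\alpha\otimes\nabla\bar w_\alpha)-\frac12\int\rho h''(\sigma)\sigma_\alpha^2\dv u .$$
By \eqref{G}, the right side is at most $C\e\int\BD_-\BD^2$. This bounds the first term of $N^2$.

\medskip\noindent{\bf Step 2: local energy decay.} Write $p=\sigma_\alpha$ and $\vt=\theta_\alpha$. Then \eqref{lin} reads
\begin{align*}
\p_\tau p&=-\tfrac12\Delta\vt-u\cdot\nabla p-\nabla\sigma\cdot\nabla\vt+\im G_\alpha,\\
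\p_\tau\vt&=\tfrac12\Delta p-2p-u\cdot\nabla\vt+\nabla\sigma\cdot\nabla p-(h'(\sigma)-2)p-\re G_\alpha .
\end{align*}
For $R=R_j$, set
$$Y=\frac z{R+r},\qquad g=\frac{n-1}{2(R+r)},\qquad\chi=\frac R{(R+r)^2},\qquad\mathcal B=Y\cdot\nabla+g .$$
Then $\dv Y=2g+\chi$, so that $\mathcal B^*=-(Y\cdot\nabla+g+\chi)$. Since $n\ge3$ and $R\ge8$, direct computation gives
\begin{equation}\label{mult}
\nabla Y\ge\chi\,\mathrm{Id},\qquad-\Delta g\ge\frac{2\chi}{(R+r)^2},\qquad\Delta\chi\le\chi .
\end{equation}
We differentiate $\mathcal M=\int p\,\mathcal B\vt$, which satisfies $|\mathcal M|\le C\|\BD\|_{L^2}^2$. For $\tilde g=g$ or $g+\chi$, we have the identity
$$-\int\Delta v\,(Y\cdot\nabla v+\tilde gv)=\int\nabla Y:\nabla v\otimes\nabla v+\big(\tilde g-\tfrac12\dv Y\big)|\nabla v|^2-\tfrac12v^2\Delta\tilde g .$$
Also $-2\int p\,\mathcal B^*p=\int\chi p^2$. By \eqref{mult}, the constant coefficient terms contribute
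$$-\frac12\int\Delta\vt\,\mathcal B\vt+\int\big(\tfrac12\Delta p-2p\big)\mathcal B^*p\ \ge\ \frac14\int\chi\Big(|\nabla w_\alpha|^2+p^2+\frac{\vt^2}{(R+r)^2}\Big).$$

We now check that every other term is at most $C\e\int\BD_-\BD^2$. We use \eqref{G}, $1/R\le\e$, and $|\mathcal B\vt|+|\mathcal B^*p|\le C\BD$. The claim is immediate for
$$\int(\im G_\alpha-\nabla\sigma\cdot\nabla\vt)\,\mathcal B\vt,\qquad\int(\nabla\sigma\cdot\nabla p)\,\mathcal B^*p,\qquad\int p\,\mathcal B\re G_\alpha .$$
After an integration by parts, $\int(h'(\sigma)-2)p\,\mathcal B^*p$ is bounded by $C\int(|\nabla\sigma|+|\sigma|/R)p^2$. Finally, the two transport terms add up to
$$\int p\,\Big((\dv u)\,\mathcal B\vt+(u\cdot\nabla Y-Y\cdot\nabla u)\cdot\nabla\vt+(u\cdot\nabla g)\vt\Big),$$
where $|\nabla Y|\le C/R$ and $|\nabla g|\le C(R+r)^{-2}$. This proves the claim.

On $\BC_j$ we have $\chi\ge1/(4R)$ and $R+r\le4(R_0+r)$. Integrating in time, summing over $\alpha$ and using Step 1, we bound the second term of $N^2$.
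\end{proof}

\begin{lem}\label{decay}
Let $j\ge0$, and let $\kappa:[0,T]\to[0,1]$ be measurable with $\int_0^T\kappa\,d\tau\le R_j$. Then
$$\e\int_0^T\kappa(\tau)\sup_{\BC_j}\BD_-(\tau)\,d\tau\le C\,2^{-j/18}N .$$
\end{lem}

\begin{proof}
By \eqref{pt}, the left side is at most $C2^{j(3-n)/2}N$. This suffices unless $n=3$ and $j\ge2$, which we now assume. Put $R=R_j$ and $\tilde\BC=\BC_{j-1}\cup\BC_j\cup\BC_{j+1}$.

\medskip\noindent{\bf Step 1: a one-dimensional estimate.} Suppose that, on $I\times\R$,
\begin{equation}\label{oned}
\p_\tau\tilde p+\tfrac12\p_r^2\tilde\vt=F_1,\qquad\p_\tau\tilde\vt-\tfrac12\p_r^2\tilde p+2\tilde p=F_2 .
\end{equation}
Then, for any $\tau_I\in I$,
\begin{equation}\label{stri}
\|(\tilde p,\p_r\tilde\vt)\|_{L^6(I,L^\infty)}\le C\|(\tilde p,\p_r\tilde\vt)(\tau_I)\|_{H^2}+C\|(F_1,\p_rF_2)\|_{L^1(I,H^2)} .
\end{equation}
Indeed, let $\Lambda=(1-\p_r^2/4)^{1/2}$. The functions $2\Lambda\tilde p\pm\p_r\tilde\vt$ solve $(\p_\tau\pm\Lambda\p_r)y=2\Lambda F_1\pm\p_rF_2$. The phase $\lambda(\xi)=\xi\sqrt{1+\xi^2/4}$ has $\lambda'''(0)\ne0$, and $|\lambda''|$ is bounded below outside any neighborhood of $0$. By van der Corput's lemma, the kernel of $e^{-i\tau\lambda(D)}\langle D\rangle^{-2}$ is $O(|\tau|^{-1/3})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give $\|e^{-i\tau\lambda(D)}y\|_{L^6L^\infty}\le C\|y\|_{H^1}$. Duhamel's formula yields \eqref{stri}, since $\Lambda^{-1}$ is bounded on $L^\infty$.

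\medskip\noindent{\bf Step 2: reduction to rays.} Let $p+i\vt=\e^{-1}\p_lw_\beta$, with $|\beta|\le m/2+5$. Then
\begin{equation}\label{size}
|p|+|\nabla p|+|\nabla\vt|+\e|\vt|\le C\BD .
\end{equation}
The same holds after applying up to five derivatives $\e\Omega$ or $\p_{l'}$, because $m=26$.

Let $\phi(r)$ be a cutoff at scale $R$, equal to $1$ on $[R/2,3R/2]$ and supported in $(R/4,2R)$. In dimension three, $r\Delta v=\p_r^2(rv)+r^{-1}\Delta_{S^2}v$. By \eqref{eqw}, for each $\hat z$ the pair $(\tilde p,\tilde\vt)=r\phi\,(p,\vt)$ solves \eqref{oned} with
$$F_1=r\phi\,\e^{-1}\p_lZ^\beta\im Q+\mathcal K\vt,\qquad F_2=-r\phi\,\e^{-1}\p_lZ^\beta\re Q-\mathcal Kp,$$
$$\mathcal Kv=\phi'\p_r(rv)+\tfrac12\phi''rv-\frac{\phi}{2r}\Delta_{S^2}v .$$
For $|\alpha|\le m-1$, we have $|Z^\alpha\im Q|+\e|Z^\alpha Q|\le C\e\BD_-\BD$. By \eqref{pt}, $r\e\BD_-\le CN\le C$ on $\tilde\BC$. Moreover, $\Delta_{S^2}$ is $\e^{-2}$ times a sum of squares of fields $\e\Omega$. So \eqref{size} gives
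$$r^{-1}|\Delta_{S^2}\vt|\le CR^{-1}\e^{-3}\BD\le C\BD .$$
The other terms in $\mathcal K\vt$ and $\p_r\mathcal Kp$ are also $O(\BD)$, by \eqref{size}. Radial derivatives are estimated in the same way, and we obtain
$$\sum_{i\le2}|\p_r^i(F_1,\p_rF_2)|\le C\BD\,\mathbf 1_{\tilde\BC},\qquad\sum_{i\le2}|\p_r^i(\tilde p,\p_r\tilde\vt)|\le CR\,\BD\,\mathbf 1_{\tilde\BC}.$$

Apply \eqref{stri} on an interval $I$ of length at most $R$, and take the $L^2$ norm in $\hat z$. Since $dz=r^2dr\,d\hat z$, Minkowski's inequality gives
$$\|(\tilde p,\p_r\tilde\vt)\|_{L^6_IL^2_{\hat z}L^\infty_r}\le C\|\BD(\tau_I)\|_{L^2(\tilde\BC)}+CR^{-1/2}\|\BD\|_{L^2(I\times\tilde\BC)} .$$
Split $[0,T]$ into intervals of length $R$ and one shorter interval. On those of length $R$, we choose $\tau_I$ so that the first term is controlled by the second. On the last one, we use $\|\BD\|_{L^2}\le\e^{-1/2}N$. As $\ell^2\subset\ell^6$, summation gives
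$$\|(\tilde p,\p_r\tilde\vt)\|_{L^6(0,T;L^2_{\hat z}L^\infty_r)}\le C\e^{-1/2}N .$$
Let $\mathfrak S(\tau)$ be the supremum of $|(\tilde p,\p_r\tilde\vt)|$ over $z$, $l$ and $|\beta|\le m/2+2$. Applying $\e\Omega$ to $\e^{-1}\p_lw_\beta$ produces functions of the same form, so \eqref{sph} yields
\begin{equation}\label{S}
\|\mathfrak S\|_{L^6(0,T)}\le C\e^{-3/2}N .
\end{equation}

\noindent{\bf Step 3: conclusion.} Let $v$ be $\sigma_\beta$ or $\p_l\theta_\beta$, with $|\beta|\le m/2+2$. These functions control $\BD_-$. For $R/2\le r\le3R/2$, the definition of $\mathfrak S$ gives $|\p_rv|\le CR^{-1}(\e\mathfrak S+|v|)$. Take $L=\e^{-1}2^{j/9}\le R/2$. For $r\hat z\in\BC_j$,
$$|v(r\hat z)|\le L\sup_{[r,r+L]}|\p_rv(\cdot\,\hat z)|+L^{-1/2}\|v(\cdot\,\hat z)\|_{L^2(r,r+L)} .$$
By Lemma \ref{point}, this implies
$$\sup_{\BC_j}\BD_-\le C2^{j/9}R^{-1}\mathfrak S+C\e^2\,2^{-j-j/18}N .$$
Now $\|\kappa\|_{L^1}\le R$ and $\|\kappa\|_{L^{6/5}}\le R^{5/6}$. With \eqref{S}, we conclude that
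$$\e\int_0^T\kappa\sup_{\BC_j}\BD_-\,d\tau\le C\big(2^{j/9}\e^{-1/2}R^{-1/6}+2^{-j/18}\big)N\le C2^{-j/18}N.\qedhere$$
\end{proof}

\subsection{End of the proof of Theorem \ref{T3}}

(i) We may assume $w_0\ne0$. Apply Lemma \ref{decay} with $\kappa=\e^{2n-5}N_T^{-2}\|\BD\|_{L^2(\BC_j)}^2$, and sum over $j$. Lemma \ref{energy} then gives
$$N_T^2\le C\BN_\e(w_0)^2+CN_T^3\qquad\text{whenever }N_T\le\delta_1 .$$
The map $T\mapsto N_T$ is continuous, and $N_0\le C\BN_\e(w_0)$. For small $\delta_0$, it follows that $N_T\le C\BN_\e(w_0)$ as long as $w$ is defined.

By \eqref{pt}, $|\sigma|\le C\delta_0\e^2$, so $\Psi$ cannot vanish. By \eqref{eqw}, $\p_\tau w$ stays bounded in $\mathcal H^{m-1}$. Hence the $\mathcal H^{m-1}$ norm of $\Psi-1$ is bounded on bounded intervals, and the solution is global. Finally, $2\e^2V^\e=(a(\sigma),e^\sigma(\nabla\theta-i\nabla\sigma))$, where $a$ is smooth near $0$ and $a(0)=0$. So $\|V^\e(t)\|_{H^m}\le C\delta_0$.

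\medskip
(ii) We change $f$ away from $1$ so that (H) holds. The functions $\Psi^\e$ are then finite energy solutions. By (i), $A_0^\pm\in H^m$. The classical energy method gives solutions $A^\pm$ in $H^m$, whose existence time depends only on the $H^m$ norm. As long as both exist, Theorem \ref{T1} gives
\begin{equation}\label{prof}
\tfrac12\,\ev_\pm\cdot V^\e(t,x\pm\e^{-2}t,x_\perp)\to A^\pm(t,X)\quad\text{in }L^2 .
\end{equation}
Thus $\|A^\pm(t)\|_{H^m}\le C\delta_0$, and $A^\pm$ are global. By interpolation, \eqref{prof} also holds in $W^{1,\infty}$.

Fix $j\ge1$, $t\in(2^{j-1},2^j)$ and $X\in\R^n$. The left side of \eqref{prof} is evaluated at the point $z=(\pm\e^{-3}t+\e^{-1}x,\e^{-2}x_\perp)$, which lies in $\BC_j$ for small $\e$. Therefore, along any sequence $\e\to0$,
$$\|\p_xA^\pm(t)\|_{L^\infty}\le C\liminf\ \e^{-2}\sup_{\BC_j}\BD_-(\e^{-3}t).$$
Fatou's lemma and Lemma \ref{decay}, with $\kappa=\mathbf 1_{[R_{j-1},R_j]}$, give
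$$\int_{2^{j-1}}^{2^j}\|\p_xA^\pm\|_{L^\infty}\,dt\le C\delta_0\,2^{-j/18}.$$
Hence $A^\pm\p_xA^\pm\in L^1(\R_+,L^2)$, and $A^\pm$ scatters by Duhamel's formula. Theorem \ref{T2} now applies. Since $V^\e$, $W^\e$ and $\tilde W^\e$ are bounded in $L^\infty(\R_+,H^m)$, its conclusions extend to $H^s$, $s<m$, by interpolation.\qed

\end{document}
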